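# On the logarithmic DT/PT correspondence for Calabi–Yau 4-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the DT/PT correspondence with tautological insertions for simple normal crossing log Calabi–Yau $4$-folds. It holds in every curve class and for every Lagrangian boundary condition for which the Hilbert schemes are orientable, and the proof does not use shifted Lagrangian classes. We then show that every class in the critical cohomology of the logarithmic Hilbert scheme of points of the boundary is represented by a boundary condition. Granting the Lagrangian classes in terms of which it is stated, this proves Liu's conjecture for all such insertions and extends it beyond local pairs. We also show that the conjecture fails for insertions coming from the stack of expansions.

## 1. Introduction

### 1.1. Background

Curves on a $3$-fold can be counted by ideal sheaves [MNOP06] or by stable pairs [PT09]. The DT/PT correspondence says that the two generating series differ by the contribution of points. For Calabi–Yau $3$-folds it was proved by wall-crossing, by Toda [Tod10] for Euler characteristics and by Bridgeland [Bri11] for the virtual counts. Maulik–Ranganathan [MR24, MR25] constructed both theories relative to a simple normal crossing (snc) divisor, extending Li–Wu [LW15].

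For Calabi–Yau $4$-folds, virtual classes were constructed by Borisov–Joyce [BJ17] and Oh–Thomas [OT23, OT24]. Cao–Kool–Monavari [CKM22] conjectured a DT/PT correspondence with tautological insertions. Wall-crossing formulae without boundary were proved by Bojko [Boj25] for local $4$-folds and by Bojko–Kuhn–Liu–Thimm [BKLT26] in general.

Degeneration arguments need a theory with boundary. This was developed by Cao–Zhao–Zhou [CZZ24] for smooth anticanonical divisors and by Liu [Liu26] for snc divisors. Liu conjectured the logarithmic DT/PT correspondence for local pairs [Liu26, Conj. 3.19].

The known wall-crossing theorems do not apply here, for two reasons. First, the moduli spaces are $(-1)$-shifted Lagrangians, and the boundary insertions lie in vanishing cycle cohomology. Second, the target expands, and an expansion that is stable for an object need not be stable for its summands. This paper resolves both difficulties.

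### 1.2. The logarithmic DT/PT correspondence

Let $(X,D)$ be an snc pair, where $X$ is a smooth connected quasi-projective $4$-fold with a trivialization of $\omega_X(D)$. Let $\mathbb T$ be a possibly trivial torus preserving these data, $L$ an equivariant line bundle, and $\beta$ a curve class. We assume that $\mathsf{Hilb}_{\beta,\chi}(X|D)$ and $\mathsf{Hilb}^n(X|D)$ have proper $\mathbb T$-fixed loci, which is automatic for projective $X$.

Restriction to the boundary maps the moduli spaces of curves to the Maulik–Ranganathan evaluation space
$$\mathsf{Ev}:=\prod_i\mathsf{Hilb}^{\beta\cdot D_i}(D_i|\partial D_i).$$
A *boundary condition* $\mathsf b$ is essentially a Lagrangian correspondence from $\mathsf{Ev}$ to a critical locus, together with a vanishing cycle class (Definition 3.3). Any projective Lagrangian in $\mathsf{Ev}$ gives one.

We attach to $\mathsf b$ two series $\mathsf{DT}_\beta(X|D;\mathsf b,\gamma)$ and $\mathsf{PT}_\beta(X|D;\mathsf b,\gamma)$. They contain the tautological insertion
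$$\mathsf e(F):=e\big(\mathbf R\Gamma(F\otimes L)^\vee\otimes e^m\big)$$
and an arbitrary equivariant class $\gamma$ on the Chow variety of $X$, for example a product of primary insertions.

**Theorem 1.1** (Theorem 5.2). *Let $\mathsf b$ be a boundary condition for which the Hilbert schemes in class $\beta$ are orientable. Then compatible orientations exist, and for any compatible orientations*
$$\frac{\mathsf{DT}_\beta(X|D;\mathsf b,\gamma)}{\mathsf{DT}_0(X|D)}=\mathsf{PT}_\beta(X|D;\mathsf b,\gamma).$$
*The series do not depend on the cone structure on the stack of expansions of $(X,D)$.*

Here $\mathsf{DT}_0(X|D)$ is Liu's zero-dimensional series. The theorem depends on no conjecture, and $(X,D)$ need not be local.

### 1.3. Insertions from critical cohomology

Liu's invariants are defined through the shifted Lagrangian classes conjectured by Joyce and announced by Khan–Kinjo–Park–Safronov. They require the restriction map to be an exact oriented Lagrangian. This holds for *local pairs* $(\operatorname{Tot}\omega_Y(S),\operatorname{Tot}\omega_S)$ by [Liu26, Thm. 3.13].

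**Theorem 1.2** (Proposition 6.1 and Theorem 6.3). *Suppose that the restriction maps are exact and oriented, for example that $(X,D)$ is a local pair.*

1. *Every $\alpha\in H^*_{\mathrm{crit},\mathbb T}(\mathsf{Ev})$ is represented by a boundary condition on a global Darboux chart of a smooth cover of $\mathsf{Ev}$.*
2. *If shifted Lagrangian classes exist and have the local models prescribed by Joyce, then [Liu26, Conj. 3.19] holds for all these $\alpha$.*

The conjecture as stated also allows classes pulled back from the stack of expansions of $(X,D)$. Proposition 6.4 shows that it is false for these, so a restriction on $\alpha$ is necessary.

### 1.4. The correspondence in families

The main step is an identity of cycles that needs neither stability of the expansion nor orientability. Ideal sheaves and stable pairs on a family of expansions both map properly to a space $M_\chi$ of Cohen–Macaulay curves with zero-cycles. Adding zero-cycles defines a product $*$.

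**Theorem 1.3** (Theorem 4.1). *The pushforwards of the virtual classes with tautological insertion satisfy*
$$\mathbf{DT}_\chi=\sum_{n\ge0}\mathbf{PT}_{\chi-n}*\mathbf Z_n$$
*as bivariant classes with coefficients in the orientation sheaf. Here $\mathbf Z_n$ comes from the relative Hilbert scheme of $n$ points.*

Theorem 1.1 follows by restricting to the stable locus and separating the curve from the points tropically.

### 1.5. Related works and future directions

We use the master spaces of Thaddeus [Tha96], enhanced by flags as in Mochizuki [Moc09] and Joyce [Joy21]. Kuhn–Liu–Thimm [KLT23] applied this method to the $3$-fold DT/PT vertex. The use of affine bundles to construct virtual classes on master spaces comes from [KLT23, BKLT26], and §2 is a version of [BKLT26, §2] with a potential. It combines Park's locked forms [Par24] with the real Thom classes of [BJ17, OT24].

The space $M_\chi$ goes back to Stoppa–Thomas [ST11]. Lemma 5.1 adapts [MR24, Thm. 5.2.1]. Proposition 6.1 globalizes the Darboux theorems of [BBJ19, BBBBJ15], and the Witt group obstruction that it removes appears in [BG13].

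For $D=\emptyset$, Theorem 1.1 is the absolute correspondence of [CKM22, Conj. 0.13], which should also be accessible from [Boj25, BKLT26].

We do not prove orientability for non-local pairs. Nor do we prove, without Lagrangian classes, that the invariants attached to $\alpha$ are independent of the Darboux chart; Theorem 1.1 holds for every chart. It would also be interesting to have versions in $K$-theory and for surfaces.

### Conventions and Notation

- We work over $\mathbb C$, and (co)homology has $\mathbb Q$-coefficients. A *sign local system* is the rank one local system of a double cover.
- A *quotient stack* is the quotient of a quasi-projective scheme by a linearized action of a reductive group.
- A quasi-projective scheme with a linearized torus action carries an equivariant affine bundle with affine total space. We call it a *Jouanolou bundle*.
- The class $\mathsf e$ is expanded in $m^{-1}$. Presentations of local pairs are $\mathbb T$-equivariant.

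## 2. Preliminaries

In this section $B$ is an affine scheme with a regular function $f$. Put
$$\phi_f:=\big(\mathbf R\Gamma_{\{\operatorname{Re}f\le0\}}\mathbb Q_B\big)\big|_{f^{-1}(0)}.$$
Up to a shift this is the complex of vanishing cycles. We use the same symbol for its pullbacks.

We write $H^*(W\to B)$ for the bivariant theory of [FM81]. If $W$ is closed in $A=B\times\mathbb C^n$, this group is $H^{*+2n}(A,A\setminus W)$. Pullback along an affine bundle over $W$ is an isomorphism on it.

### 2.1. Locked obstruction theories

We use the following fact repeatedly, also equivariantly for a torus.

**(V)** On an affine scheme, every morphism from a bounded complex of vector bundles in degrees $\ge k$ to a complex in degrees $<k$ vanishes in the derived category.

A *symmetric obstruction theory* on an Artin stack $\mathcal M\to B$ consists of a perfect complex $\mathbb E$, a symmetric isomorphism $\mathbb E\cong\mathbb E^\vee[2]$, and a map $\mathbb E\to\mathbb L_{\mathcal M/B}$ whose cone lies in degrees $\le-2$.

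A *chart* is a smooth morphism $W\to\mathcal M$ from an affine scheme, together with a closed embedding $W\subset A=B\times\mathbb C^n$ with ideal $I$. The complex
$$K:=[\Omega_{A/B}|_W\to\Omega_{W/\mathcal M}],$$
placed in degrees $0,1$, maps to $\mathbb L_{\mathcal M/B}|_W$ with cone $\mathbb L_{W/A}$. By (V) this map lifts uniquely to $K\to\mathbb E|_W$. The cone $\mathbb E/K$ lies in degrees $\le-1$, and its $H^{-1}$ surjects onto $I/I^2$.

By (V) again, $K\to\mathbb E\to K^\vee[2]$ has a null-homotopy, unique up to homotopy. The reduction $\operatorname{fib}(\mathbb E/K\to K^\vee[2])$ is symmetric and lies in degrees $\le-1$. It is therefore $E[1]$ for an orthogonal bundle $(E,q)$. The surjection $E^\vee\cong E\to I/I^2$ embeds the normal cone $C_{W/A}$ in $E$.

**Definition 2.1.** The theory is *$f$-locked* if, in every chart, $f\in I^2$ and its class in $I^2/I^3$ is the restriction of $q$ to $C_{W/A}$.

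This condition is stable under base change. For $f=0$ it is the isotropy condition of [OT23, Par21].

### 2.2. Virtual classes with vanishing cycles

Fix an $f$-locked theory and a chart. Choose a real form $E=E_{\mathbb R}\oplus iE_{\mathbb R}$ with $q$ positive on $E_{\mathbb R}$. Choose generators $g=(g_1,\dots,g_r)$ of $I$, and sections $e_1,\dots,e_r$ of $E$ that lift $E^\vee\to I/I^2$ to a map $E^\vee\to\mathcal O_W^r$. Extend $E_{\mathbb R}$ and the $e_j$ continuously to a neighbourhood of $W$ in $A$, and put $s=\sum g_je_j$.

Let $x_k\in A\setminus W$ converge to a point of $W$. Along a subsequence, $g(x_k)/|g(x_k)|$ converges to a nonzero vector $v\in C_{W/A}$, and
$$s(x_k)/|g(x_k)|\to v,\qquad f(x_k)/|g(x_k)|^2\to q(v).$$
If $\operatorname{Im}s(x_k)=0$ for all $k$, then $v$ is real, so $q(v)>0$. Hence near $W$ we have
$$\{\operatorname{Re}f\le0\}\cap\{\operatorname{Im}s=0\}=W.$$

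Let $\mathfrak l$ be a sign local system and $a\in H^*(W,\phi_f\otimes\mathfrak l)$. Then $a$ is represented on a neighbourhood of $W$ in $A$ by a class supported on $\{\operatorname{Re}f\le0\}$. Let $\mathfrak o(\mathbb E)$ be the orientation sheaf of $E_{\mathbb R}$, and define
$$[W]_a:=a\cup(\operatorname{Im}s)^*\operatorname{Th}(E_{\mathbb R})\in H^*(W\to B;\mathfrak l\otimes\mathfrak o(\mathbb E)).\tag{2.1}$$
The real forms make up a contractible space, and a convex combination of two sections $s$ is again such a section. So (2.1) depends only on the chart.

**Lemma 2.2.**

1. *The sheaves $\mathfrak o(\mathbb E)$ descend to $\mathcal M$. The classes $[W]_a$ are independent of $A$ and commute with smooth pullback in $W$.*
2. *They commute with base change in $B$.*
3. *For the product of an $f$-locked theory and a $0$-locked theory, $[W_1\times_BW_2]_a=[W_1]_a\times[W_2]_1$.*
4. *If $f=0$, $B$ is smooth and $\mathcal M$ is a quasi-projective scheme with an orientation, then $[W]_1\cap[B]$ is the pullback of the virtual class of [OT23, Par21].*

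*Proof.* For (1), let $W'\to W$ be smooth, and let $W'\subset W\times\mathbb C^l\subset A\times\mathbb C^l$ be a closed embedding. Let $\nu$ be the normal bundle of $W'$ in $W\times\mathbb C^l$. There is a triangle $K\to K'\to\nu^\vee$. By (V) it has a splitting for which $\nu^\vee\to\mathbb E$ is zero.

Hence $E'=E\oplus\nu\oplus\nu^\vee$, and we may take $s'=(s,t,0)$, where $t$ cuts out $W'$ transversally in $W\times\mathbb C^l$. Orient $(\nu\oplus\nu^\vee)_{\mathbb R}$ by the isomorphism $\operatorname{Im}$ from $\nu$. These identifications are transitive, so $\mathfrak o(\mathbb E)$ descends.

Moreover $[W']_a=[W]_a\cup t^*\operatorname{Th}(\nu)$, which is the smooth pullback of $[W]_a$. Taking $W'=W$ compares any two embeddings with their product.

Parts (2) and (3) follow by pulling back charts and by taking their products. For (4), the section $s/u$ on the deformation to the normal cone, with parameter $u$, identifies our class with $\operatorname{Im}^*\operatorname{Th}(E_{\mathbb R})\cap[C_{W/A}]$. By [OT24] this is the class of $\sqrt{0^!_E}[C_{W/A}]$. ∎

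Using a Jouanolou bundle, we now define $[W]_a$ for every quasi-projective $W$ that is smooth over $\mathcal M$. The same construction works $\mathbb C^*$-equivariantly, with all continuous choices invariant under the circle.

### 2.3. Localization

Suppose that $\mathbb C^*$ acts trivially on $W$ and acts on $\mathbb E|_W$ preserving the form. In an equivariant chart, write $E=E_0\oplus E_{>0}\oplus E_{<0}$. Orient the moving part of $E_{\mathbb R}$ by the complex orientation of $E_{>0}$, multiplied by $(-1)^{\operatorname{rk}(K^\vee)_{<0}}$. The sign makes this rule invariant under the changes of chart in Lemma 2.2. We obtain
$$\mathfrak o(\mathbb E)\cong\mathfrak o(\mathbb E_0).\tag{2.2}$$

The same rule applies to any torus with a choice of positive weights, and it may be applied in stages. Replacing a positive weight $w$ by $-w$ multiplies (2.2) by $(-1)^{\operatorname{rk}\mathbb E_w}$.

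Now let $\mathbb C^*$ act linearly on a quasi-projective $B$-scheme $W$, with equivariant parameter $z$. Let $[W/\mathbb C^*]\to\mathcal M$ be a morphism such that $W\to\mathcal M$ is smooth, with relative tangent bundle $T_W$.

**Proposition 2.3.** *Suppose that each fixed component $W_\kappa\to\mathcal M$ factors through a smooth morphism to a stack $\mathcal M_\kappa$ with an $f$-locked theory. Suppose that this theory and $T_{W_\kappa/\mathcal M_\kappa}$ are the weight zero parts of $\mathbb E$ and $T_W$. Then, using (2.2),*
$$[W]_a=\sum_\kappa i_{\kappa*}\frac{[W_\kappa]_a}{e(T_W^{\mathrm{mov}})\,e\big((\mathbb E^\vee)_{>0}\big)}.$$

*Proof.* The formula is compatible with pullback to a Jouanolou bundle. So we may take an equivariant chart $W\subset B\times R$, where $R$ is a representation. Its weight zero part is a chart for the fixed locus.

On $B\times R_0$ the section $s$ takes values in $E_0$. Hence (2.1) restricts there to $\sum[W_\kappa]_a\,e(E_{\mathbb R}^{\mathrm{mov}})$. The topological localization theorem gives
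$$[W]_a=\sum_\kappa i_{\kappa*}\frac{[W_\kappa]_a\,e(E^{\mathrm{mov}}_{\mathbb R})}{e(R^{\mathrm{mov}})}.$$
It remains to substitute $R=K^\vee+T_W$ and $\mathbb E^\vee=K^\vee-E+K$. ∎

## 3. Logarithmic $\mathsf{DT}_4$-theory with boundary conditions

### 3.1. About logarithmic Hilbert schemes

We follow [MR24, MR25] and [Liu26, §3]. The stack of expansions $\mathsf E$ is the Artin fan of a cone space $T$, whose points are the embedded $1$-complexes $G\subset\Sigma_{X|D}$. The universal expansion $\mathfrak X\to\mathsf E$ comes from a family $\Upsilon\to T$. Its fibre at $G$ is $G$ with some extra $2$-valent *tube vertices*.

Vertices give the components of an expansion, and edges and rays give its *rank one strata*. The complement $\mathfrak X^\circ$ of these strata is smooth over $\mathsf E$.

A transverse subscheme is *stable* if it meets every stratum, and is a tube on exactly those linear $2$-valent components that come from tube vertices. As in [LW15], we always count the origin as a vertex and do not require the subscheme to meet the main component. We use two facts.

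- Transversality and stability are open conditions, and $\mathsf{Hilb}_{\beta,\chi}(X|D)$ is a separated Deligne–Mumford stack of finite type [Liu26, Thm. 3.5].
- Let $c:\mathfrak X'\to\mathfrak X$ contract some linear $2$-valent components. Then $c^*$ identifies transverse subschemes of $\mathfrak X$ with transverse subschemes of $\mathfrak X'$ that are tubes on the contracted components [MR24, proof of Thm. 5.2.1].

A *subdivision* may include passage to sublattices of finite index. It induces a proper birational morphism with connected fibres.

Let $\mathsf E_D$ be the stack of expansions underlying $\mathsf{Ev}$. We work on finite type parts, with cone structures that are compactifiable in the sense of [Liu26, Def. 3.9]. Thus $\mathfrak X$ is open in a flat projective family $\mathfrak X^c\to\mathsf E$, which we choose $\mathbb T$-equivariantly. Throughout the paper the cone structures are subdivided so that $\mathsf E\to\mathsf E_D$ is defined and both stacks are open in stacks of the form $[\mathbb A^k/\mathbb G_m^k]$.

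### 3.2. Pairs on the wall

**Definition 3.1.** A *wall pair* on an expansion is a properly supported sheaf $F$ of dimension $\le1$ with a section $s$ whose cokernel is zero-dimensional. Near the rank one strata, we require $s$ to be surjective and to define a transverse subscheme.

Let $\mathcal M_\chi\to\mathsf E$ be the stack of wall pairs of class $(\beta,\chi)$ whose boundary lies in $\mathsf{Ev}$. We impose no other stability. It has open substacks $\mathcal H_\chi$, where $s$ is surjective, and $\mathcal P_\chi$, where $F$ is pure. We treat each value $d$ of the degree of $F$ on $\mathfrak X^c$ separately.

Let $\mathcal Q_n$ be the stack of length $n$ sheaves on $\mathfrak X^\circ/\mathsf E$. Let $\mathcal M_n^0\supset\mathcal H^0_n$ be the corresponding stacks of pairs and of subschemes.

**Lemma 3.2.**

1. *The stack $\mathcal M_\chi$ has a good moduli space $M_\chi$ relative to $\mathsf E$, quasi-projective in each degree. Its points are pairs $(C,\zeta)$ of a transverse Cohen–Macaulay curve and an effective zero-cycle on $\mathfrak X^\circ$. Both $\mathcal M_n^0$ and $\mathcal Q_n$ have the space $S_n$ of zero-cycles as good moduli space.*
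2. *The morphisms $\mathcal H_\chi\to M_\chi$, $\mathcal P_\chi\to M_\chi$ and $\oplus:M_{\chi-n}\times_{\mathsf E}S_n\to M_\chi$ are proper. The first is surjective with connected fibres.*
3. *There is an open substack $M^{\mathrm{st}}_\chi\subset M_\chi$ whose preimages are $\mathsf{Hilb}_{\beta,\chi}(X|D)$ and $\mathsf P_{\beta,\chi}(X|D)$. It is a separated Deligne–Mumford stack with proper $\mathbb T$-fixed locus.*

*Proof. Step 1. Projective space.* Consider all pairs on $\mathbb P^r=\operatorname{Proj}R$ with Hilbert polynomial $dt+\chi$ and zero-dimensional cokernel. Each $F$ is built from some $\mathcal O_C$ and zero-dimensional sheaves, so these pairs are bounded. Choose $k\ge d$ such that every $F$ is $k$-regular, and put $V=H^0(F(k))$.

For $h\in R_1$ and $g_1,\dots,g_d\in R_{k+1}$, consider the locus where
$$(h,g_1s,\dots,g_ds):V\oplus\mathbb C^d\to H^0(F(k+1))$$
is bijective. These loci cover the stack, as one sees by taking $h$ general. They are the nonvanishing loci of sections of a single line bundle. We claim that each is the quotient of an affine scheme by $GL(V)$.

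A pair in this locus gives linear maps $\mu:R_1\otimes V\to V\oplus\mathbb C^d$ and $s:R_k\to V$. They satisfy the following closed conditions: $\mu(h\otimes v)=v$, and $\mu\circ(1\otimes s)$ factors through $R_{k+1}$, sending the $g_i$ to the standard basis.

Conversely, such data define a graded module $\Gamma$, generated by $V$ in degree $k$ with relations $\ker\mu$, and a map $R_{\ge k}\to\Gamma$. In degrees $>k$, the module $\Gamma/h\Gamma$ is a quotient of $R$. It has dimension $d$ in degree $k+1$, so by Macaulay's theorem it has dimension $\le d$ in all higher degrees. Thus $\dim\Gamma_t\le dt+\chi$ at every point. The condition that all $\Gamma_t$ be locally free of rank $dt+\chi$ is therefore closed.

Where this condition holds, $h$ is injective on $\Gamma$, and $\Gamma/h\Gamma$ agrees in degrees $>k$ with the coordinate ring of a subscheme of length $d$. Descending induction gives $\Gamma_t=H^0(\widetilde\Gamma(t))$ for $t\ge k$. This proves the claim. The affine quotients glue to a quasi-projective good moduli space [MFK94, Thm. 1.10].

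*Step 2. Points and fibres.* Filter a pair using the torsion of $F$ and the image of $s$. This degenerates it to $(\mathcal O_C,1)\oplus\bigoplus\mathcal O_{x_i}$. Passing to an associated graded pair never changes $(C,\sum x_i)$, so these are the closed orbits.

The fibre of the Hilbert scheme over $(C,\zeta)$ is a product of punctual Quot schemes of $I_C$. It is nonempty. It is connected, because each factor is the fixed locus of a unipotent group in a Grassmannian [Fog68]. In particular the good moduli space is projective.

Locally on $\mathsf E$ we embed $\mathfrak X^c$ in $\mathbb P^r\times\mathsf E$, and pairs on $\mathfrak X^c$ form a closed substack. Within it, belonging to $\mathcal M_\chi$ is an open condition that depends only on $(C,\zeta)$. This gives (1) and (2).

*Step 3. The stable locus.* Stability also depends only on $(C,\zeta)$: a pair is a tube on a component exactly when $C$ is a tube there and $\zeta$ misses it. Since $\mathcal H_\chi\to M_\chi$ is proper and surjective, $M_\chi^{\mathrm{st}}$ inherits openness and separatedness from the logarithmic Hilbert scheme.

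A torus that fixes a point of $M^{\mathrm{st}}_\chi$ fixes a point of the projective fibre above it. So finiteness of stabilizers and properness of the fixed locus are inherited too. ∎

### 3.3. Boundary conditions

The derived enhancement $\mathsf{dEv}\to\mathsf E_D$ is $(-1)$-shifted symplectic, by the construction of [Liu26, Thm. 3.13].

**Definition 3.3.** A *boundary condition* $\mathsf b$ consists of the following $\mathbb T$-equivariant data.

1. A quotient stack $U$, smooth over $\mathsf E_D$, with an invariant function $f$.
2. A Lagrangian correspondence $\mathsf{dEv}\leftarrow\mathsf dN\to\mathsf{dCrit}_{U/\mathsf E_D}(f)$ over $\mathsf E_D$. Its truncation $N$ is quasi-projective over $U$, and $f$ vanishes at the points of $N$.
3. A sign local system $\mathfrak l$ on $N$ and a class $a\in H^*_{\mathbb T}(N,\phi_f\otimes\mathfrak l)$.
4. A *transfer* $\sigma:H^{\mathrm{BM}}_{\mathbb T}(Z\times_{\mathsf{Ev}}N)\to H^{\mathrm{BM}}_{\mathbb T}(Z)$ for stacks $Z$ over $\mathsf{Ev}$. It is obtained by base change from a fixed chain of proper pushforwards, refined Gysin maps, and inverses of pullbacks along affine bundles.

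A transfer commutes with proper pushforward, cap products and exterior products. For example, one may take $U=\mathsf E_D$, $f=0$, any Lagrangian $\mathsf dN$ that is projective over $\mathsf{Ev}$, any $a\in H^*_{\mathbb T}(N)$, and $\sigma$ the pushforward.

We write $Z^{\mathsf b}:=Z\times_{\mathsf{Ev}}N$ and $\mathsf B:=\mathsf E\times_{\mathsf E_D}U$. The boundary map factors through $M_\chi$, so $M^{\mathsf b}_\chi$ is the good moduli space of $\mathcal M_\chi^{\mathsf b}$.

**Lemma 3.4.** *After base change to any affine scheme $B\to[\mathsf B/\mathbb T]$, the stack $\mathcal M_\chi^{\mathsf b}$ has an $f$-locked theory $\mathbb E_\chi$, and $\mathcal M_n^0$ and $\mathcal Q_n$ have $0$-locked theories.*

*Pull $\mathbb E_\chi$ back along $\oplus:\mathcal M^{\mathsf b}_{\chi-n}\times_B\mathcal Q_n\to\mathcal M^{\mathsf b}_\chi$, and let $\mathbb C^*$ scale the zero-dimensional summand $Q$. Then, on affine charts, the weight zero part is the product theory, and*
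$$(\mathbb E_\chi^\vee)_{>0}=\mathbf R\mathrm{Hom}(\mathbb I,Q),\qquad\mathbb I:=[\mathcal O\to F],$$
*where $(F,s)$ is the first summand. The same holds for $\mathcal M^0$.*

*Proof. Step 1. Derived structure.* The complex $\mathbb I$ is perfect with trivial determinant, as in [Liu26, Lem. 3.8]. There is a standard triangle
$$\mathbf R\mathrm{Hom}(\mathbb I,F)\to\mathbf R\mathrm{Hom}(\mathbb I,\mathbb I)_0[1]\to\mathbf R\mathrm{Hom}(F,\mathcal O)[2].$$
Its first two terms are the tangent complexes of the stack of pairs and of the stack of complexes with trivial determinant. We have $\operatorname{Ext}^{\le2}(F,\mathcal O)=0$, because $F$ has codimension at least three. Hence $\mathcal M_\chi$ is étale over the truncation of the stack of complexes, and inherits a derived enhancement.

The construction in [Liu26, Thm. 3.13(2)] uses only that $\mathbb I$ is perfect, and is trivialized by its determinant outside a closed subset proper over the base. So $\mathsf d\mathcal M_\chi\to\mathsf{dEv}\times_{\mathsf E_D}\mathsf E$ is Lagrangian over $\mathsf E$.

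Composing with $\mathsf dN$ gives a Lagrangian in $\mathsf{dCrit}_{\mathsf B/\mathsf E}(f)$. The projection of this critical locus to $\mathsf B$ is a Lagrangian fibration. So $\mathsf d\mathcal M^{\mathsf b}_\chi\to\mathsf B$ has a $(-2)$-shifted symplectic form $\omega$; compare [Par24, Cor. 3.1.3]. Let $\mathbb E_\chi$ be its cotangent complex.

*Step 2. Locking.* We may assume that $B$ is smooth over $\mathsf B$. Lift a chart $W\subset A$ to a derived affine scheme that is smooth over $\mathsf d\mathcal M^{\mathsf b}_\chi$.

The form on the critical locus is the total differential of the sum of $f$ and the Liouville form. The Lagrangian structure gives a second primitive. Their difference is a degree zero class $w$ in Hodge-completed de Rham cohomology relative to $\mathsf E$. Relative to $\mathsf B$, it becomes $f-\omega$.

Apply the comparison map to the de Rham complex of $A/\mathsf E$ completed along $W$ [Bha12]. Since $\mathsf E$ is an Artin fan, this is the completed logarithmic de Rham complex of $A$. So $w$ becomes a formal function killed by all logarithmic vector fields, and is locally constant. At points of $W$ its value is $f=0$, so it vanishes.

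On functions, the comparison map sends the Hodge filtration into the $I$-adic filtration. It sends $\omega$ to an element of $I^2$ with leading term $q$, after fixing the normalization of $q$. Thus the theory is $f$-locked. The same argument applies to $\mathcal M^0_n$ and $\mathcal Q_n$ with $f=0$.

*Step 3. Sums.* The derived sum map is $(\mathbb I,Q)\mapsto(\mathbb I\otimes\det Q)\oplus Q[-1]$. It does not affect the boundary. Its tangent map $(u,v)\mapsto(u+\operatorname{tr}v,v)$ is an isomorphism onto the weight zero part. The positive part is $\mathbf R\mathrm{Hom}(\mathbb I,Q[-1])[1]$.

The pulled back form differs from the product form by $\int\operatorname{tr}v\operatorname{tr}v'$. This term factors through the tensor square of $\mathbf R\Gamma_{\operatorname{Supp}Q}(\mathcal O)$, which is a flat module placed in degree $4$. By Lazard's theorem and (V), it vanishes on affine charts. ∎

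### 3.4. Orientations and invariants

Automorphism groups relative to $\mathsf E$ are open subsets of affine spaces, so they are connected. Hence $\mathfrak o_\chi:=\mathfrak l\otimes\mathfrak o(\mathbb E_\chi)$ descends to $M_\chi^{\mathsf b}$ [Alp13, Thm. 10.3]. In the same way the orientation sheaf of $\mathcal Q_n$ descends to $S_n$.

Orient $\mathcal Q_1$ by the maximal isotropic subspaces $v\wedge T_x$ of $\operatorname{Ext}^2(\mathcal O_x,\mathcal O_x)=\Lambda^2T_x$. By (2.2), this orients $\mathcal Q_n$ along the family $\bigoplus\mathcal O_{x_i}$. Since $\chi(\mathcal O_x,\mathcal O_y)=0$ and $\Lambda^2T_x$ has even rank, the result is independent of the order of the points. It therefore descends to $S_n$.

Now (2.2) gives isomorphisms
$$\oplus^*\mathfrak o_\chi\cong\operatorname{pr}_1^*\mathfrak o_{\chi-n}\quad\text{on }M^{\mathsf b}_{\chi-n}\times_{\mathsf E}S_n.\tag{3.1}$$
They are associative, because (2.2) may be applied in stages. The analogue of (3.1) for $\mathcal M^0$ orients $\mathcal M_n^0$, and hence $\mathsf{Hilb}^n(X|D)$. We always use this orientation.

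**Definition 3.5.** An *orientation* $o_\chi$ is a section of the double cover underlying $\mathfrak o_\chi$ on $\mathsf{Hilb}_{\beta,\chi}(X|D)^{\mathsf b}$. By Lemma 3.2(2) this is the same as a section on $(M_\chi^{\mathrm{st}})^{\mathsf b}$. It therefore also orients $\mathsf P_{\beta,\chi}(X|D)^{\mathsf b}$.

Fix $x\in X\setminus D$. A system $(o_\chi)$ is *compatible* if, under (3.1), pullback along the map that adds $x$ takes $o_\chi$ to $o_{\chi-1}$.

The smooth quotient stack $[\mathsf B/\mathbb T]$ admits smooth maps from affine schemes $B$ whose fibres are acyclic in any given range of degrees. Capping (2.1) with $[B]$ thus defines equivariant Borel–Moore classes $[\,\cdot\,]^{\mathrm{vir}}_a$. We set
$$\mathsf{DT}_\beta(X|D;\mathsf b,\gamma):=\sum_\chi q^\chi\int\gamma\,\mathsf e\cap\sigma\big[\mathsf{Hilb}_{\beta,\chi}(X|D)^{\mathsf b}\big]_a^{\mathrm{vir}},$$
where the integral is defined by localization. We define $\mathsf{PT}_\beta$ in the same way. The series $\mathsf{DT}_0(X|D)$ is defined from $\mathsf{Hilb}^n(X|D)$ with the insertion $\mathsf e$ alone. It agrees with Liu's series by Lemma 2.2(4).

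## 4. The DT/PT correspondence in families

In this section everything is pulled back to an affine scheme $B\to[\mathsf B/\mathbb T]$, and $\pi$ denotes the map to the good moduli space. Put
$$\mathbf{DT}_\chi:=\pi_*(\mathsf e\cap[\mathcal H^{\mathsf b}_\chi]_a),\qquad\mathbf{PT}_\chi:=\pi_*(\mathsf e\cap[\mathcal P^{\mathsf b}_\chi]_a),\qquad\mathbf Z_n:=\pi_*(\mathsf e\cap[\mathcal H^0_n]_1).$$
Using (3.1), define the associative product $u*v:=\oplus_*(u\times v)$.

**Theorem 4.1.** *In $H^*(M^{\mathsf b}_\chi\to B;\mathfrak o_\chi)((m^{-1}))$ we have*
$$\mathbf{DT}_\chi=\sum_{n\ge0}\mathbf{PT}_{\chi-n}*\mathbf Z_n.$$

*Proof. Step 1. Flags.* Fix $d$ and $k$ as in Lemma 3.2. Then $V=H^0(F(k))$ is a vector bundle on $\mathcal M_{\chi'}^{\mathsf b}$ for all $\chi'\le\chi$. Let $\Delta$ be an ordered set with $\chi'+kd$ elements. Let $\mathrm{Fl}\to\mathcal M^{\mathsf b}_{\chi'}$ be the bundle of complete flags in $V$, with successive quotients $\ell_i$ indexed by $i\in\Delta$.

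For strictly increasing $\theta\in\mathbb Q^\Delta$, the $\mathbb Q$-line bundle $\mathcal L_\theta=\bigotimes\ell_i^{\theta_i}$ is relatively ample. We apply geometric invariant theory to it, relative to $M^{\mathsf b}_{\chi'}$.

For a zero-dimensional subsheaf or quotient $Q$ of $F$, let $\theta(Q)$ be the sum of the $\theta_i$ over the indices where the induced flag of $H^0(Q(k))$ jumps. One-parameter degenerations of a wall pair are filtrations $F_{\ge j}$ such that $s\in F_{\ge0}$ and both $F_{\ge1}$ and $F/F_{\ge0}$ are zero-dimensional. The weight of such a filtration is
$$\sum_{j\ge1}\theta(F_{\ge j})-\sum_{j\le0}\theta(F/F_{\ge j}).$$
So a flagged pair is $\theta$-semistable exactly when

- $\theta(Q)\ge0$ for every zero-dimensional subsheaf $Q\subset F$, and
- $\theta(Q)\le0$ for every quotient $Q$ of $\operatorname{coker}s$.

The walls are the hyperplanes $\sum_{i\in S}\theta_i=0$ for $\emptyset\ne S\subset\Delta$. Distinct subsets give distinct walls.

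Off the walls, semistability equals stability. The stabilizers are then finite and connected, hence trivial. So the semistable locus is a scheme $W_\Delta^\theta$, projective over $M^{\mathsf b}_{\chi'}$. Put
$$\Phi_\Delta(\theta):=\pi_*\big(e(T_{\mathrm{Fl}})\,\mathsf e\cap[W_\Delta^\theta]_a\big).$$
Define $\Psi_\Delta(\theta)$ in the same way from $\mathcal M^0_{|\Delta|}$.

If all $\theta_i>0$, then $W^\theta_\Delta$ is the full flag bundle over $\mathcal H^{\mathsf b}_{\chi'}$. If all $\theta_i<0$, it is the full flag bundle over $\mathcal P^{\mathsf b}_{\chi'}$. Thus
$$\begin{aligned}\theta>0:&\quad\Phi_\Delta=|\Delta|!\,\mathbf{DT}_{\chi'},&&\Psi_\Delta=|\Delta|!\,\mathbf Z_{|\Delta|};\\ \theta<0:&\quad\Phi_\Delta=\Phi_\Delta^-:=|\Delta|!\,\mathbf{PT}_{\chi'},&&\Psi_\Delta=0\ \text{ if }\Delta\ne\emptyset.\end{aligned}\tag{4.1}$$

*Step 2. The master space.* Let $\theta^0$ lie on the wall of $S$ and on no other wall. Put $n=|S|$, choose $j\in S$, and let $\theta^\pm=\theta^0\pm\epsilon e_j$ for small $\epsilon>0$. Polarize $\mathbb P(\mathcal O\oplus\ell_j)\to\mathrm{Fl}$ by the $\mathbb Q$-line bundle that restricts to $\mathcal L_{\theta^\pm}$ on the two sections. Let $\mathbb W$ be the semistable locus.

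It meets the sections in $W^{\theta^\pm}_\Delta$. Away from the sections, it consists of all points over $\theta^0$-semistable flagged pairs.

A nontrivial one-parameter group of automorphisms of such a flagged pair splits it as $(F',s)\oplus Q$, where $Q$ has index set $S$. This group acts nontrivially on $\ell_j$. Hence no stabilizer on $\mathbb W$ contains $\mathbb C^*$, so semistability equals stability. As before, $\mathbb W$ is a scheme, projective over $M^{\mathsf b}_{\chi'}$.

Let $\mathbb C^*$ scale the fibres of $\mathbb P(\mathcal O\oplus\ell_j)$. The fixed locus in $\mathbb W$ is
$$W_\Delta^{\theta^+}\ \sqcup\ W_\Delta^{\theta^-}\ \sqcup\ \big(W_{\Delta\setminus S}^{\theta^0}\times_BR_S\big).$$
Here $R_S$ parametrizes $\theta^0|_S$-semistable flagged sheaves $Q$ of length $n$ with a generator of $\ell_j$. It is smooth over $\mathcal Q_n$. It is projective over $S_n$, being a fixed component of the master space for $\mathcal M^0_n$.

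We choose the sign of the action so that $Q$ has weight one. By Lemma 3.4, Proposition 2.3 applies.

*Step 3. The residue.* Multiply the localization formula by $e(T_{\mathrm{Fl}})\,\mathsf e$ and push forward to $M^{\mathsf b}_{\chi'}$. The left side is polynomial in $z$, so the coefficient of $z^{-1}$ on the right vanishes. The two sections contribute $\Phi_\Delta(\theta^+)-\Phi_\Delta(\theta^-)$, up to a universal sign.

On the third component, the moving part of $e(T_{\mathrm{Fl}})$ cancels $e(T_{\mathbb W}^{\mathrm{mov}})$. The only remaining factor that depends on $z$ is
$$\frac{\mathsf e(Q\otimes e^z)}{e\big(\mathbf R\mathrm{Hom}(\mathbb I',Q)\otimes e^z\big)},\qquad\mathbb I'=[\mathcal O\to F'].\tag{4.2}$$

The complex $\mathbb I'$ has rank one and trivial determinant. The Chern character of $Q$ with supports begins in codimension four. By Riemann–Roch for $\mathfrak X^\circ$, the complex $\mathbf R\mathrm{Hom}(\mathbb I',Q)$ therefore has the same rank and first Chern class as $H^0(Q)$. So (4.2) equals
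$$(-1)^n\Big(1+\frac{\rho}{z}+O(z^{-2})\Big),\qquad\rho:=c_1(H^0(Q\otimes L))-c_1(H^0(Q))-nm.$$

The class $\rho$ does not involve $F'$. Put $\Xi_S:=\pm\pi_*(\rho\,e(T_{\mathrm{Fl}})\cap[R_S]_1)$, with a sign depending only on $n$. We obtain
$$\begin{aligned}\Phi_\Delta(\theta^+)-\Phi_\Delta(\theta^-)&=\Phi_{\Delta\setminus S}(\theta^0)*\Xi_S,\\ \Psi_\Delta(\theta^+)-\Psi_\Delta(\theta^-)&=\Psi_{\Delta\setminus S}(\theta^0)*\Xi_S.\end{aligned}\tag{4.3}$$
The second line is the same computation for $\mathcal M^0$. The class $\Xi_S$ is the same in both lines, and depends only on $\theta^0|_S$ and $j$.

*Step 4. Comparison of the two recursions.* We claim that, for all $\theta$ off the walls,
$$\Phi_\Delta(\theta)=\sum_{\Gamma\subset\Delta}\Phi^-_{\Delta\setminus\Gamma}*\Psi_\Gamma(\theta|_\Gamma).\tag{4.4}$$
We argue by induction on $|\Delta|$. By (4.1) the claim holds for $\theta<0$. By (4.3), the right side jumps across the wall of $S$ by
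$$\sum_{\Gamma\supset S}\Phi^-_{\Delta\setminus\Gamma}*\Psi_{\Gamma\setminus S}(\theta^0)*\Xi_S=\Phi_{\Delta\setminus S}(\theta^0)*\Xi_S,$$
where the equality is the induction hypothesis. This is also the jump of the left side. The set of increasing $\theta$ is convex, so (4.4) follows along a general path.

Finally, take $|\Delta|=\chi+kd$ and $\theta>0$ in (4.4), and divide by $|\Delta|!$. By (4.1), this is the theorem. ∎

## 5. The logarithmic DT/PT correspondence

### 5.1. Separating the curve from the points

Let $J\subset\mathcal P_{\chi-n}\times_{\mathsf E}\mathcal H_n^0$ be the preimage of $M^{\mathrm{st}}_\chi$. It parametrizes a pair and a finite subscheme on one expansion that are stable together.

Let $P=\mathsf P_{\beta,\chi-n}(X|D)$ and $H=\mathsf{Hilb}^n(X|D)$ be defined over stacks of expansions $\mathsf E_1$ and $\mathsf E_0$, with cone spaces $T_1$ and $T_0$. For $G\in|T_1|$ and a $0$-complex $V\in|T_0|$, let $G\cup V$ be obtained by adding the points of $V$ to $G$ as vertices. We choose the finite type part $T$ large enough to contain all these complexes.

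**Lemma 5.1.** *There are subdivisions $\mathsf E'\to\mathsf E_1\times\mathsf E_0$ and $\widetilde{\mathsf E}\to\mathsf E$, an étale morphism $\mathsf E'\to\widetilde{\mathsf E}$ over $\mathsf E_D$, and an isomorphism*
$$J':=(P\times H)\times_{\mathsf E_1\times\mathsf E_0}\mathsf E'\ \cong\ J\times_{\mathsf E}\widetilde{\mathsf E}.$$
*It respects the maps to $\mathsf{Ev}$, the insertions and the obstruction theories. For $n=0$ the same holds for Hilbert schemes and for stable wall pairs.*

*Proof. Step 1. Cone structures.* The map $u(G,V)=G\cup V$ is piecewise linear and preserves the asymptotics of rays. It has finite fibres, since $G$ and $V$ are unions of cells of $G\cup V$ with vertices chosen among its vertices.

Subdivide $T_1\times T_0$ to $T'$ so that $u$ becomes a map of cone complexes. By combinatorial flattening [MR25, Prop. 1.7.2], we can also arrange that $T'$ carries a flat family $\Upsilon'$ with reduced fibres that subdivides $u^*\Upsilon$ and contains the vertices of the two universal families over $T_1$ and $T_0$.

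Choose a smooth subdivision $\widetilde T$ of $T$ in which the image of each cone of $T'$ is a union of cones. Shrink its lattices so that they lie in the images of the lattices of $T'$. Pull this structure back to $T'$. Since $u$ has finite fibres, every cone of $T'$ now maps isomorphically onto a cone of $\widetilde T$. So $\mathsf E'\to\widetilde{\mathsf E}$ is a local isomorphism.

*Step 2. The isomorphism.* Let $\mathfrak X'$ be the expansion defined by $\Upsilon'$. Its open part over $G$ contracts to the universal expansion of $P$. Its open part over $V$ is the universal expansion of $H$. So a point of $J'$ gives a pair and a finite subscheme on $\mathfrak X'$.

At every vertex of $\Upsilon'$ that is not a vertex of $G\cup V$, their sum is a tube. They therefore descend to $u^*\mathfrak X$, and they are stable together there. By §3.1, this identifies $J'$ with an open substack of $J\times_{\mathsf E}\mathsf E'$. Hence $J'\to J\times_{\mathsf E}\widetilde{\mathsf E}$ is a local isomorphism.

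To see that it is bijective, take a point of the target over a cone $\tau\subset\widetilde T$. It determines $G$ as the union of the origin and the cells met by the curve, with the vertices where the pair is a tube erased. It determines $V$ as the origin together with the vertices that carry points.

These data vary continuously over the interior of $\tau$ and give a section of $u$ there. They therefore select exactly one cone of $T'$ over $\tau$, and so exactly one preimage in $J'$.

*Step 3. Compatibility.* The contractions $c$ used above are proper and log crepant, satisfy $\mathbf Rc_*\mathcal O=\mathcal O$, and are isomorphisms on the boundary. By transversality, the derived and ordinary pullbacks of $F$ agree. So $\mathbf Lc^*$ preserves $\mathbf R\Gamma(F\otimes L)$, the tangent complexes $\mathbf R\mathrm{Hom}(\mathbb I,\mathbb I)_0[1]$ and the traces defining the Lagrangian structures. Passing to an open substack containing the support changes none of these. ∎

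### 5.2. Proof of the correspondence

**Theorem 5.2.** *The series in §3.4 are independent of the cone structure of $\mathsf E$. If every $\mathsf{Hilb}_{\beta,\chi}(X|D)^{\mathsf b}$ is orientable, then a compatible system of orientations exists. For every compatible system,*
$$\mathsf{DT}_\beta(X|D;\mathsf b,\gamma)=\mathsf{DT}_0(X|D)\cdot\mathsf{PT}_\beta(X|D;\mathsf b,\gamma).$$

*Proof.* A subdivision preserves the fundamental class of the base under pushforward. By Lemma 2.2(2) and the projection formula, it therefore preserves virtual classes. It also induces a bijection on orientations, because its fibres are connected. Lemma 5.1 with $n=0$ now gives the first assertion, and shows that Definition 3.5 is independent of the cone structure.

The sets of orientations are finite and nonempty. Adding $x$ makes them an inverse system in $\chi$. Its limit is nonempty, which is the second assertion.

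Restrict Theorem 4.1 to the stable locus and trivialize $\mathfrak o_\chi$ by $o_\chi$. Cap with $[B]$ for the approximations $B$ of §3.4, apply $\sigma$, multiply by $\gamma$, and integrate. This is possible by Lemma 3.2(3). The left side is the coefficient of $q^\chi$ in $\mathsf{DT}_\beta$. The $n$-th term on the right is
$$\int\gamma\,\mathsf e\cap\sigma[J^{\mathsf b}]_a^{\mathrm{vir}}.$$

By Lemmas 5.1 and 2.2(3), the virtual class of $(J')^{\mathsf b}$ pushes forward both to $[J^{\mathsf b}]^{\mathrm{vir}}_a$ and to $[P^{\mathsf b}]_a^{\mathrm{vir}}\times[H]^{\mathrm{vir}}$, provided that the orientations agree.

The orientation induced by $o_\chi$ descends from $(J')^{\mathsf b}$ to $P^{\mathsf b}\times H$. The space $H$ is connected, because it is flat over $\mathsf E_0$ and so contains $\mathrm{Hilb}^n(X\setminus D)$ as a dense open subset. We may therefore compare orientations over one subscheme supported at $x$. There the induced orientation is $o_{\chi-n}$, by compatibility and the associativity of (3.1).

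The insertion $\mathsf e$ is multiplicative, and $\gamma$ and $\sigma$ involve only $P$. So the $n$-th term is the coefficient of $q^{\chi-n}$ in $\mathsf{PT}_\beta$ times the coefficient of $q^n$ in $\mathsf{DT}_0$. ∎

## 6. Applications to insertions from critical cohomology

In §§6.1–6.2 we assume that $\mathsf{dEv}\to\mathsf E_D$ and the restriction maps are exact and oriented. We normalize the exact structure so that its function part vanishes at closed points. For local pairs all of this holds by the proof of [Liu26, Thm. 3.13(3)].

Let $\varphi$ be the perverse sheaf on $\mathsf{Ev}$ of [BBDJS15, KKPS25], and put $H^*_{\mathrm{crit},\mathbb T}(\mathsf{Ev}):=H^*_{\mathbb T}(\mathsf{Ev},\varphi)$. These classes pull back to Liu's target $\mathsf{Ev}\times_{\mathsf E_D}\mathsf E$.

### 6.1. Global Darboux charts

**Proposition 6.1.** *There exist $U$, $f$, $\mathsf dN$ and $\sigma$ as in Definition 3.3, with the correspondence exact, such that:*

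1. *$p:N\to\mathsf{Ev}$ is smooth and surjective with connected fibres;*
2. *$N=\operatorname{Crit}_{U/\mathsf E_D}(f)$;*
3. *$\sigma\circ p^*=\mathrm{id}$.*

*Proof.* The stack $[\mathsf E_D/\mathbb T]$ is open in $[\mathbb A^k/G]$ for a torus $G$. Pull $\mathsf{Ev}$ back to a quasi-projective $G$-scheme $Y$ over $\mathbb A^k$. We work $G$-equivariantly and relative to $\mathbb A^k$.

*Step 1. An affine model.* Choose an affine morphism from $Y$ to a projective space. Let $N_0\to Y$ be the pullback of a Jouanolou bundle of that projective space. Then $N_0$ embeds in a smooth affine $U_0$ to which $T_{N_0/Y}$ extends, as a bundle $T_0$.

By (V), $N_0$ lifts to a derived scheme $\mathsf dN_0\subset U_0$ that is smooth over $\mathsf dY$. Let $\mathbb S$ be the tangent complex of $\mathsf dY$ restricted to $N_0$. Then $\mathbb S=[\tau_0\to\nu_0]$, where $\tau_0=T_{U_0}/T_0$ and $\nu_0$ is the normal bundle of $\mathsf dN_0$.

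In any presentation $\mathbb S=[\tau\xrightarrow{\partial}\nu]$, the symplectic form is represented by a map $b:\tau\to\nu^\vee$ with $b^\vee\partial$ symmetric. Two representatives differ by $Q\partial$ with $Q\in\operatorname{Sym}^2\nu^\vee$. A critical chart requires an invertible $b$, and we first produce one after an alteration.

*Step 2. A self-dual presentation.* Choose a presentation in which $\nu$ is the trivial bundle of a representation $R$. Nondegeneracy says that $(b,\partial)$ embeds $\tau$ as a Lagrangian subbundle of $R^\vee\oplus R$. So $\mathbb S$ is pulled back from the tautological complex on the Lagrangian Grassmannian $\Lambda$, along a map $N_0\to\Lambda$.

On $\Lambda$ the map $\partial$ is generically invertible. Take a log resolution of its determinantal ideals, and then the square root stack of the resulting divisors. This gives a smooth stack $\widetilde\Lambda$, proper and birational over $\Lambda$. On it, $\mathcal C:=\operatorname{coker}\partial$ is locally
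$$\bigoplus_i\mathcal O/(u_i^2),\qquad u_1\mid u_2\mid\cdots.$$
The form becomes a perfect symmetric pairing on $\mathcal C$, with values in rational functions modulo $\mathcal O$. The subsheaf
$$\mathcal C':=\sum_iu_i\cdot\ker(u_i^2:\mathcal C\to\mathcal C)=\bigoplus_i(u_i)/(u_i^2)$$
is intrinsic to $\mathcal C$, so it is globally defined. Its annihilator in the dual sheaf is given by the same formula. Hence $\mathcal C'$ is its own orthogonal.

Let $\Lambda'\to\widetilde\Lambda$ be a Jouanolou bundle. It is the quotient of an affine scheme by a torus, so (V) holds on it. Choose a resolution $P_1\to P_0$ of $\mathcal C/\mathcal C'$ by vector bundles on $\Lambda'$. Then $\mathcal C'=P_1^\vee/P_0^\vee$, so $F:=P_0\oplus P_1^\vee$ surjects onto $\mathcal C$.

Lift the pairing to a rational symmetric form on $F$ that vanishes on $P_1^\vee$ and is the canonical pairing between $P_0$ and $P_1^\vee$. The kernel of $F\to\mathcal C$ lies in the dual lattice $F^\vee$. Comparing determinants shows that it equals $F^\vee$. So on $\Lambda'$ the tautological complex is $[F^\vee\to F]$, with symmetric differential and $b=\mathrm{id}$.

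*Step 3. The chart.* Let $U_1$ be the total space of $F^\vee\oplus\Omega_{U_0}\oplus T_0$ over $U_0\times\Lambda'$. Embed $\mathsf dN_1:=\mathsf dN_0\times\Lambda'$ in its zero section. This gives a presentation $\mathbb S=[\tau\to\nu]$ on $N_1$ with
$$\tau=T_{U_1}/T_{N_1/Y}\cong F^\vee\oplus T_{U_0}\oplus\Omega_{U_0}.$$

Consider the closed substack $\widetilde N:=N_0\times_\Lambda\Lambda'$ of $N_1$. By Schanuel's lemma, this presentation is isomorphic on $\widetilde N$ to the sum of $[F^\vee\to F]$ and the acyclic complex on the orthogonal bundle $T_{U_0}\oplus\Omega_{U_0}$. So on $\widetilde N$ the form has an invertible representative.

Take a semi-free model $(\mathcal R,\delta)$ of $\mathsf dN_1$ with $\mathcal R^0=\mathcal O_{U_1}$. The exact structure is represented by a pair $(f,\lambda)$ with $df=\delta\lambda$, where $\lambda$ is a one-form of degree $-1$. Subtracting the boundary of an element of $\mathcal R^{-1}$, we arrange that $\lambda\in\mathcal R^{-1}\otimes\Omega_{U_1}$. Then $\lambda$ defines a map $\mathsf dN_1\to\mathsf{dCrit}(f)$ that matches the exact structures, and it induces a representative $b$.

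Let $y$ denote the generators of degree $-1$, put $s=\delta y$, and choose a connection $\nabla$. For $Q\in\operatorname{Sym}^2\mathcal R^{-1}$, add to $(f,\lambda)$ the boundary of $\frac12\big(Q(y,s),\pm Q(y,\nabla y)\big)$, with the sign that cancels the $\nabla y$ terms. This replaces $f$ by $f+\frac12Q(s,s)$ and $b$ by $b+Q\partial$. Every $Q$ on $\widetilde N$ lifts to $U_1$, so we can make $b$ invertible along $\widetilde N$.

Let $N\subset N_1$ be the open locus where $b$ is invertible. On $N$ the sequence
$$0\to T_{N/Y}\to T_{U_1}\to\nu^\vee\to0$$
is exact, which is the nondegeneracy of the correspondence. Its surjectivity also shows that the derivatives of $f$ generate the ideal of $N$ near $N$. Shrinking $U_1$ gives $U$ and (2). The fibres of $p$ are nonempty open subsets of irreducible stacks, which gives (1).

*Step 4. The transfer.* Define $\sigma$ along the chain
$$N\supset\widetilde N\to N_0\times_\Lambda\widetilde\Lambda\to N_0\to Y.$$
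In order, we use the Gysin map of the diagonal of $\Lambda$, the inverse of pullback along an affine bundle, proper pushforward, and again the inverse of pullback. Since $\widetilde\Lambda\to\Lambda$ has degree one, we get (3). ∎

By the defining property of $\varphi$, we have $p^*\varphi\cong\phi_f\otimes\mathfrak l$ up to a shift, for a sign local system $\mathfrak l$. So each $\alpha\in H^*_{\mathrm{crit},\mathbb T}(\mathsf{Ev})$ defines a boundary condition $\mathsf b(\alpha)$ with $a=p^*\alpha$.

The sheaf $\mathfrak o_\chi$ is then the pullback of the sheaf of orientations of the Lagrangian. By Proposition 6.1(1), orientations in the sense of Definition 3.5 are exactly the orientations of the restriction map.

### 6.2. Liu's conjecture

Joyce's conjecture prescribes the Lagrangian class in Darboux charts; see [JS19] and [ABB17, §5.3]. There one has $f=q(s)$, and the class is given by the Thom isomorphism for $q$, which is formula (2.1). Our charts are of this form, since the congruence $f\equiv q(s)$ modulo $I^3$ becomes an equality after changing $q$ modulo $I$.

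This normalization is not listed in [Liu26, Conj. 2.6], and the announced construction is not available to us. We therefore state explicitly what we use.

**Assumption 6.2.** Shifted Lagrangian classes exist, and their pullback to any Darboux chart is given by (2.1).

**Theorem 6.3.** *Under Assumption 6.2, there are orientations such that Liu's series satisfy*
$$\frac{\mathsf{DT}_\beta(X|D;\alpha)_{L,m}}{\mathsf{DT}_0(X|D)_{L,m}}=\mathsf{PT}_\beta(X|D;\alpha)_{L,m}$$
*for all $\alpha\in H^*_{\mathrm{crit},\mathbb T}(\mathsf{Ev})$.*

*Proof.* Let $\mathsf r$ be the restriction map. By the assumption,
$$p^*[\mathsf r]^{\mathrm{Lag}}(\alpha)=\big[\mathsf{Hilb}_{\beta,\chi}(X|D)^{\mathsf b(\alpha)}\big]^{\mathrm{vir}}_a,$$
and similarly for stable pairs. Applying $\sigma$ identifies Liu's series with ours for $\mathsf b(\alpha)$ and $\gamma=1$. The orientation sheaves do not depend on $\alpha$, so the result follows from Theorem 5.2. ∎

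### 6.3. Classes from the stack of expansions

Suppose that all $\beta\cdot D_i$ vanish. Then Liu's target is $\mathsf E$ itself, and the conjecture allows any $\alpha\in H^*_{\mathbb T}(\mathsf E)$. The invariants are then the integrals of $\alpha\,\mathsf e$ against the Oh–Thomas classes.

**Proposition 6.4.** *There is a local pair and a class $\alpha\in H^2(\mathsf E)$ such that, for all orientations, $\mathsf{PT}_\beta(X|D;\alpha)=0$ and $\mathsf{DT}_\beta(X|D;\alpha)\ne0$.*

*Proof.* Let $Y$ be the projective completion of $\mathcal O_{\mathbb P^1}(-1)^{\oplus2}$, with zero section $C$ and divisor at infinity $S\cong\mathbb P^1\times\mathbb P^1$. Take $X=\operatorname{Tot}\omega_Y(S)$, $\beta=[C]$ and $L=\mathcal O$. Let $\alpha$ be the class of the boundary divisor of $\mathsf E$.

Let $\mathbb T$ be the dense torus of $Y$, lifted canonically to $X$. The bundle $\omega_Y(S)$ has nonzero weight at each fixed point of $Y$. So invariant subschemes of the classes considered are supported over the zero section $Y$, and the fixed loci are proper.

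Stable pairs of class $\beta$ are supported over $C$, away from $D$. They never cause an expansion, so $\mathsf{PT}_\beta(X|D;\alpha)=0$.

The space $\mathsf P_{\beta,1}(X|D)$ is $H^0(C,\omega_Y|_C)=\mathbb A^1$. It is unobstructed and has a weight $\kappa\neq0$. The space $\mathsf{Hilb}^1(X|D)=X$ has virtual class $\pm c_3(T_X(-\log D))$, the square root Euler class of $\Lambda^2T_X(-\log D)$.

Cap Theorem 4.1 for $\chi=2$ with $\alpha$. Only the term $n=1$ survives. For this term, $J=\mathbb A^1\times X$ up to roots along $D$, and $\alpha$ restricts to a positive multiple of $[D]$. So the coefficient of $q^2$ in $\mathsf{DT}_\beta(X|D;\alpha)$ is a nonzero multiple of
$$\frac m\kappa\cdot m\int_Dc_3^{\mathbb T}(T_D)=\frac{4m^2}{\kappa}.$$
By Lemma 3.2(2), $\mathsf{Hilb}_{\beta,2}(X|D)$ is connected. A change of orientation therefore only changes the sign of this coefficient. ∎

## References

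[Alp13] J. Alper, *Good moduli spaces for Artin stacks*, Ann. Inst. Fourier 63 (2013).

[ABB17] L. Amorim, O. Ben-Bassat, *Perversely categorified Lagrangian correspondences*, arXiv:1601.01536.

[BBBBJ15] O. Ben-Bassat, C. Brav, V. Bussi, D. Joyce, *A 'Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications*, Geom. Topol. 19 (2015).

[Bha12] B. Bhatt, *Completions and derived de Rham cohomology*, arXiv:1207.6193.

[Boj25] A. Bojko, *Wall-crossing for Calabi–Yau fourfolds: framework, tools, and applications*, arXiv:2507.05922.

[BKLT26] A. Bojko, N. Kuhn, H. Liu, F. Thimm, *Wall-crossing for equivariant DT4 invariants*, arXiv:2608.23515.

[BJ17] D. Borisov, D. Joyce, *Virtual fundamental classes for moduli spaces of sheaves on Calabi–Yau four-folds*, Geom. Topol. 21 (2017).

[BG13] E. Bouaziz, I. Grojnowski, *A d-shifted Darboux theorem*, arXiv:1309.2197.

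[BBDJS15] C. Brav, V. Bussi, D. Dupont, D. Joyce, B. Szendrői, *Symmetries and stabilization for sheaves of vanishing cycles*, J. Singul. 11 (2015).

[BBJ19] C. Brav, V. Bussi, D. Joyce, *A Darboux theorem for derived schemes with shifted symplectic structure*, J. Amer. Math. Soc. 32 (2019).

[Bri11] T. Bridgeland, *Hall algebras and curve-counting invariants*, J. Amer. Math. Soc. 24 (2011).

[CKM22] Y. Cao, M. Kool, S. Monavari, *K-theoretic DT/PT correspondence for toric Calabi–Yau 4-folds*, Comm. Math. Phys. 396 (2022).

[CZZ24] Y. Cao, G. Zhao, Z. Zhou, *A degeneration formula of Donaldson–Thomas theory on local Calabi–Yau 4-folds*, arXiv:2402.16103.

[Fog68] J. Fogarty, *Algebraic families on an algebraic surface*, Amer. J. Math. 90 (1968).

[FM81] W. Fulton, R. MacPherson, *Categorical framework for the study of singular spaces*, Mem. Amer. Math. Soc. 243 (1981).

[Joy21] D. Joyce, *Enumerative invariants and wall-crossing formulae in abelian categories*, arXiv:2111.04694.

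[JS19] D. Joyce, P. Safronov, *A Lagrangian neighbourhood theorem for shifted symplectic derived schemes*, arXiv:1506.04024.

[KKPS25] A. Khan, T. Kinjo, H. Park, P. Safronov, *Perverse pullbacks*, arXiv:2510.16563.

[KLT23] N. Kuhn, H. Liu, F. Thimm, *The 3-fold K-theoretic DT/PT vertex correspondence holds*, arXiv:2311.15697.

[LW15] J. Li, B. Wu, *Good degeneration of Quot-schemes and coherent systems*, Comm. Anal. Geom. 23 (2015).

[Liu26] X. Liu, *On logarithmic Donaldson–Thomas invariants for local Calabi–Yau 4-folds*, arXiv:2609.17720.

[MNOP06] D. Maulik, N. Nekrasov, A. Okounkov, R. Pandharipande, *Gromov–Witten theory and Donaldson–Thomas theory I*, Compos. Math. 142 (2006).

[MR24] D. Maulik, D. Ranganathan, *Logarithmic Donaldson–Thomas theory*, Forum Math. Pi 12 (2024).

[MR25] D. Maulik, D. Ranganathan, *Logarithmic enumerative geometry for curves and sheaves*, Camb. J. Math. (2025).

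[Moc09] T. Mochizuki, *Donaldson type invariants for algebraic surfaces*, Lecture Notes in Math. 1972, Springer, 2009.

[MFK94] D. Mumford, J. Fogarty, F. Kirwan, *Geometric invariant theory*, 3rd ed., Springer, 1994.

[OT23] J. Oh, R. P. Thomas, *Counting sheaves on Calabi–Yau 4-folds, I*, Duke Math. J. 172 (2023).

[OT24] J. Oh, R. P. Thomas, *Complex Kuranishi structures and counting sheaves on Calabi–Yau 4-folds, II*, arXiv:2305.16441.

[PT09] R. Pandharipande, R. P. Thomas, *Curve counting via stable pairs in the derived category*, Invent. Math. 178 (2009).

[Par21] H. Park, *Virtual pullbacks in Donaldson–Thomas theory of Calabi–Yau 4-folds*, arXiv:2110.03631.

[Par24] H. Park, *Shifted symplectic pushforwards*, arXiv:2406.19192.

[ST11] J. Stoppa, R. P. Thomas, *Hilbert schemes and stable pairs: GIT and derived category wall crossings*, arXiv:0903.1444.

[Tha96] M. Thaddeus, *Geometric invariant theory and flips*, J. Amer. Math. Soc. 9 (1996).

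[Tod10] Y. Toda, *Curve counting theories via stable objects I. DT/PT correspondence*, J. Amer. Math. Soc. 23 (2010).
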